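# Optimal stopping thresholds for arbitrary Hunt processes on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crocce and Mordecki gave three conditions that are necessary and sufficient for a threshold rule to be optimal in the discounted stopping of a one-dimensional diffusion. We extend their theorem to every real-valued Hunt process of infinite lifetime, with jumps in both directions, and to stopping sets with finitely many components. We then give a condition on the data under which the problem is one-sided and the threshold and value are given by formulas that need no verification. The only feature of the process that this condition restricts is its downward jump kernel. We also show that the condition is sharp.

## 1. Introduction

Let $X$ be a diffusion with generator $L$, and let the reward $g$ agree, on a right half-line, with the $\alpha$-potential of $f=(\alpha-L)g$. Crocce and Mordecki [8, Theorem 3.1] proved that first passage above $a$ is optimal if and only if three conditions hold:

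- an explicit inequality at $a$;
- $f\ge0$ to the right of $a$;
- the value of the rule dominates $g$ to the left of $a$.

They also identified the Riesz measure of the value function, including its atom at $a$. Their Theorem 3.2 shows that a single sign change of $f$ leads to a one-sided solution.

**Best previous results.**

- *Diffusions.* The theory is essentially complete [21, 11, 16, 1, 9].
- *Spectrally negative Lévy processes.* Egami and Koike [13] give necessary and sufficient conditions and a solution procedure for piecewise smooth rewards. They assume bounded variation or a Gaussian part, a finite mean, and an atomless Lévy measure.
- *Markov processes without downward jumps.* Sufficient conditions and the Riesz measure are given in [7, 10].
- *Lévy processes with two-sided jumps.* Sufficient conditions include monotonicity of a Wiener–Hopf averaging function [23, 12] and an increasing log-concave reward [17]. Boyarchenko and Levendorskiĭ [5] give conditions for non-monotone payoffs, which are the closest precursors of our (B) and (R). A two-sided verification theorem is in [19].
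- *General Hunt processes.* There are verification theorems which assume that a suitable representing measure [20] or monotone representing function [7] has been found.

**What is new.**

1. Theorem 1 is a necessary and sufficient criterion, with an explicit Riesz decomposition, for all Hunt processes of infinite lifetime on the line. It contains [8, Theorem 3.1]. It needs no Green density, duality, spatial homogeneity or smoothness of the candidate value function. Proposition 2 shows that its hypothesis on the reward is itself necessary under the usual assumptions.
2. Theorem 3 expresses the boundary condition, and the value of every threshold rule, through one explicit index.
3. Theorem 4 solves the problem without verification under a ratio condition (R). It extends [8, Theorem 3.2] to two-sided jumps and covers problems outside the monotone criteria of [23, 12, 7, 17].
4. Theorem 5 shows that (R) is sharp, and that a single sign change suffices exactly for the processes without downward jumps.

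To my knowledge, no explicit necessary and sufficient criterion of this kind was available for general processes with two-sided jumps. The use of Riesz representations in optimal stopping is due to Salminen [21]. We do not treat zero discount, which [13] allows.

## 2. Setting and results

Let $X$ be a Hunt process with infinite lifetime on an interval $I$. Thus $X$ is strong Markov, càdlàg and quasi-left-continuous. Half-lines and topological notions are relative to $I$, and "measurable" means universally measurable. Fix $\alpha>0$ and write

$$T_B=\inf\{t\ge0:X_t\in B\},\qquad \tau_b=T_{[b,\infty)},\qquad M_t=\sup_{s\le t}X_s,$$

$$P_\tau u(x)=\mathbf E_x[e^{-\alpha\tau}u(X_\tau);\tau<\infty],\qquad P_B=P_{T_B},\qquad h_a(x)=\mathbf E_xe^{-\alpha T_{\{a\}}}.$$

Every Hunt process has a Lévy system $(N,H)$; see [2] or [22, §73]. Here $N$ is a kernel with $N(x,\{x\})=0$ and $H$ is a continuous additive functional. For predictable $Z\ge0$ and measurable $\varphi\ge0$,

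$$\mathbf E_x\sum_{t>0:\,X_t\ne X_{t-}}Z_t\,\varphi(X_t)=\mathbf E_x\int_0^\infty Z_t\,N\varphi(X_t)\,dH_t. \tag{1}$$

Put $d\mu_t=e^{-\alpha t}dH_t$. Abbreviate $\int\varphi(X_t)\,d\mu_t$ to $\int\varphi\,d\mu$, and set $U\varphi(x)=\mathbf E_x\int_0^\infty\varphi\,d\mu$.

We fix any Lévy system with $H$ strictly increasing and $U1<\infty$; such systems always exist. For diffusions, Lévy processes and the usual jump diffusions one can take $H_t=t$. Then $N$ is the jump kernel and $U$ is the resolvent.

"Almost everywhere" (a.e.) means outside a set $B$ with $U1_B\equiv0$. A real measurable $f$ is *integrable* if $U|f|<\infty$ everywhere. In that case the strong Markov property gives

$$Uf(x)-P_\tau Uf(x)=\mathbf E_x\int_0^\tau f\,d\mu. \tag{2}$$

Throughout, $f$ is integrable and $G=Uf$. When $H_t=t$, the function $f$ plays the role of $(\alpha-L)G$.

The reward $g$ is measurable, with negative part bounded by the potential of an integrable function. The value function is $V=\sup_\tau P_\tau g$. We call $T_S$ *optimal* if $P_Sg=V$ on all of $I$.

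### The criterion

Let $S$ be closed, and let $F\subset S$ be a finite set such that $S^\circ:=S\setminus F$ is open. Normally $F=\partial S$. For $S=[a,\infty)$ we take $F=\{a\}$. Define

$$D(x)=P_SG(x)-G(x)=-\mathbf E_x\int_0^{T_S}f\,d\mu,\qquad \sigma=f-ND,\qquad W=U(1_{S^\circ}\sigma),$$

and let $m_a=U1_{\{a\}}(a)$.

**Theorem 1.** *Assume that $g=G$ on $S$.*

*(i) The function $1_{S^\circ}\sigma$ is defined a.e. and is integrable. The linear system*

$$\sum_{c\in F}h_c(a)\,\kappa_c=g(a)-W(a),\qquad a\in F, \tag{3}$$

*has a unique solution, and*

$$P_Sg=W+\sum_{a\in F}\kappa_ah_a\quad\text{on } I. \tag{4}$$

*(ii) $T_S$ is optimal if and only if*

- **(A)** *$\kappa_a\ge0$ for all $a\in F$;*
- **(B)** *$f\ge ND$ a.e. on $S^\circ$;*
- **(C)** *$P_Sg\ge g$ on $I\setminus S$.*

*(iii) If $T_S$ is optimal and $g\ge G$ near $a\in F$, then $0\le\kappa_a\le m_a\sigma(a)$. The right side is read as $0$ when $m_a=0$.*

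*(iv) Suppose $S=[a,\infty)$ and $T_S$ is optimal. Then no threshold $a'<a$ with $g=G$ on $[a',\infty)$ satisfies both (B) and the strict form of (A).*

For a half-line, (A) reads

$$g(a)\ \ge\ U\big(1_{(a,\infty)}(f-ND)\big)(a). \tag{5}$$

Under the hypotheses of (iii), this is an equality whenever $m_a=0$.

The assumption "$g=G$ on $S$" loses nothing in the usual setting.

**Proposition 2.** *Let $g\ge0$ be continuous. Suppose that under every $\mathbf P_x$ the process $e^{-\alpha t}g(X_t)$ has an integrable supremum and tends to $0$ a.s. If $T_S$ is optimal, then $g=Uf$ on $S$ for some Lévy system as above and some integrable $f$.*

### The index

For integrable $\varphi$ put $\rho_\varphi(x,b)=\mathbf E_x\int_0^{\tau_b}\varphi\,d\mu$. In particular $\rho_f(x,b)=G(x)-P_{\tau_b}G(x)$. With $b$ rational and $0/0=0$, define

$$Q(a)=\limsup_{b\downarrow a}\frac{\rho_f(a,b)}{\rho_1(a,b)},\qquad q(a)=\limsup_{b\downarrow a}\frac{\rho_f(a,b)}{\rho_{|f|}(a,b)}.$$

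An *upper set* is a subset of $I$ which, together with any point, contains all larger points of $I$.

**Theorem 3.** *(i) Let $S=[a,\infty)$, let $g=G$ on $S$, and assume (B). Then (A) holds if and only if $Q(a)\ge0$.*

*(ii) For every $x$ and every Borel set $B$,*

$$\mathbf E_x\int_0^\infty 1_B(M_t)f(X_t)\,d\mu_t=\mathbf E_x\int_0^\infty1_B(M_t)Q(M_t)\,d\mu_t. \tag{6}$$

*If $B$ is an upper set, both sides equal $P_BG(x)$.*

The index $Q$ is a continuous-time version of the ratio used by Christensen and Irle [6]. Christensen, Salminen and Ta [7] computed representations of the form (6) for diffusions and Lévy processes. They also remarked that Millar's path decomposition [18] yields such representations in general. The additions here are the pointwise formula for every Hunt process and its link with (A).

### Solution without verification

Consider the following condition.

> **(R)** Whenever $x<y$ and $f(x)\ge0$, there is $\lambda\in[0,\infty)$ such that $f(y)\ge\lambda f(x)$ and $N(y,B)\le\lambda N(x,B)$ for all Borel $B\subset(-\infty,x)$.

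For example, suppose $f$ changes sign once, from negative to positive, and the downward jumps have a density $\pi(x,z)$. On $\{f>0\}$, (R) then asks that $x\mapsto\pi(x,z)/f(x)$ be nonincreasing for $x>z$. Nothing is required of the drift, the diffusion part, the upward jumps, or the size of $f$ where it is negative.

**Theorem 4.** *Let $g=G$ and assume (R). Then $S^*=\{V=G\}$ is an upper set, possibly empty, and $T_{S^*}$ is optimal. Moreover*

$$S^*=\{a:q(a)\ge0\},\qquad V(x)=\mathbf E_x\int_0^\infty Q^+(M_t)\,d\mu_t.$$

The same rule and value solve the problem with reward $G^+$. Indeed, one may replace $\tau$ by $\infty$ on $\{G(X_\tau)<0\}$, and $G=V\ge0$ on $S^*$.

**Theorem 5.** *(i) For a given $X$, the following are equivalent.*

- *$X$ has no downward jumps.*
- *For every $c$ and every bounded $f$ that is negative on $(-\infty,c)$ and positive on $[c,\infty)$, the entrance time of some upper set is optimal for the reward $Uf$.*

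*(ii) Let $N$ be a bounded Borel kernel of downward jumps and let $f$ be bounded and Borel. Suppose (R) fails for a pair $x<y$ with $f(x)>0$. Then there exist a pure jump process with $H_t=t$ and downward kernel $N$, and a bounded $\tilde f$ that equals $f$ on $[x,\infty)$ and is negative on $(-\infty,x)$, such that $x\in S^*$ and $y\notin S^*$ for the reward $U\tilde f$.*

## 3. Two lemmas

The first lemma is standard.

**Lemma 6.** *Let $Y$ be $X$ or $(X,M)$. Let $K$ be closed, let $R$ be a stopping time, and let $T=\inf\{t\ge R:Y_t\in K\}$. Almost surely, $Y_{s-}\notin K$ for all $s\in(R,T)$.*

*Proof.* In both cases $Y$ is quasi-left-continuous, because $M$ jumps only when $X$ does. The times $T_k=\inf\{t\ge R:\operatorname{dist}(Y_t,K)<1/k\}$ increase to a limit $T'\le T$. On $\{T'<\infty\}$ we have $Y_{T'}=\lim Y_{T_k}\in K$, so $T'=T$. If $s>R$ and $Y_{s-}\in K$, then $T_k\le s$ for all $k$, and hence $T\le s$. ∎

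Fix $a\in I$. For a closed set $B\not\ni a$, define

$$\ell_B=1-P_Bh_a(a),\qquad n_B(\varphi)=\frac1{\ell_B}\,\mathbf E_a\int_0^{T_B}\varphi\,d\mu.$$

We have $\ell_B>0$, since $T_B>0$ under $\mathbf P_a$. The measure $n_B$ does not charge $B$, and $n_\emptyset(\varphi)=U\varphi(a)$.

**Lemma 7.** *We have $n_B(\{a\})=m_a$, and $n_{B'}\le n_B$ whenever $B\subset B'$. If $B_k$ increases, $n_{B_1}(|\varphi|)<\infty$, and $\varphi$ vanishes outside $\{a\}\cup\bigcup_kB_k$, then $n_{B_k}(\varphi)\to m_a\varphi(a)$.*

*Proof.* The strong Markov property gives $U1_{\{a\}}=m_ah_a$. The first claim follows from (2).

For the second, put $h'(x)=\mathbf E_x[e^{-\alpha T_{\{a\}}};T_{\{a\}}<T_B]$. The strong Markov property gives $h_a-P_Bh_a=\ell_Bh'$. Since $P_{B'}P_B=P_B$, it follows that

$$P_{B'}h'(a)=1-\ell_{B'}/\ell_B.$$

For bounded $\varphi\ge0$ let $u(x)=\mathbf E_x\int_0^{T_B}\varphi\,d\mu$. Then $u\ge u(a)h'$, so

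$$\mathbf E_a\int_0^{T_{B'}}\varphi\,d\mu=u(a)-P_{B'}u(a)\le u(a)\,\ell_{B'}/\ell_B.$$

This proves $n_{B'}\le n_B$. Finally, by dominated convergence,

$$|n_{B_k}(\varphi)-m_a\varphi(a)|\le n_{B_1}\big(|\varphi|1_{I\setminus(B_k\cup\{a\})}\big)\to0.\qquad∎$$

## 4. Proofs of Theorem 1 and Proposition 2

Write $v=P_Sg=P_SG=G+D$ and $C=I\setminus S$. By (2), $v(x)=\mathbf E_x\int_{T_S}^\infty f\,d\mu$.

### Part (i)

*Step 1: excursions that start with a jump from $S^\circ$.* Let

$$J=\{s>0:X_{s-}\in S^\circ,\ X_s\in C\},\qquad d_s=\inf\{t\ge s:X_t\in S\},\qquad \Lambda=\bigcup_{s\in J}[s,d_s).$$

These intervals lie in $[T_S,\infty)$. They are disjoint, because on $(s,d_s)$ the left limits of $X$ lie in $\overline C$, which does not meet $S^\circ$.

For $\varphi\ge0$ put $U^C\varphi(x)=\mathbf E_x\int_0^{T_S}\varphi\,d\mu$, which vanishes on $S$. The jumps of $X$ are exhausted by countably many stopping times. Apply the strong Markov property at these times, and then (1) with $Z_t=e^{-\alpha t}1_{S^\circ}(X_{t-})$. Since $H$ is continuous, we obtain

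$$\mathbf E_x\int_\Lambda\varphi\,d\mu=\mathbf E_x\sum_{s\in J}e^{-\alpha s}U^C\varphi(X_s)=U(1_{S^\circ}NU^C\varphi)(x).$$

Taking $\varphi=|f|$ gives $U(1_{S^\circ}N|D|)\le U|f|<\infty$, which proves the integrability claim. Taking $\varphi=f^\pm$ gives $\mathbf E_x\int_\Lambda f\,d\mu=-U(1_{S^\circ}ND)(x)$. Therefore

$$w(x):=v(x)-W(x)=\mathbf E_x\int_\Gamma f\,d\mu,\qquad \Gamma=\{t\ge T_S:X_t\notin S^\circ,\ t\notin\Lambda\}.$$

*Step 2: $w=P_Fw$.* We claim that $\Gamma\subset[T_F,\infty)$ a.s. Suppose that $t\in\Gamma$ and $t<T_F$. Then $X_t\in C$. Let $s=\sup\{r\le t:X_r\in S\}$.

If $X_s\in S$, then $s<t$, and right-continuity gives $X_s\in\partial S\subset F$. This contradicts $t<T_F$.

Hence $X_s\in C$, $s>0$ and $X_{s-}\in S$. By Lemma 6, $X_{s-}\notin F$. So $s\in J$ and $t\in[s,d_s)$, contradicting $t\notin\Lambda$. This proves the claim.

On $\{T_F<\infty\}$ we have $X_{T_F}\in S$, so no interval of $\Lambda$ contains $T_F$. Thus $\Gamma=T_F+\Gamma\circ\theta_{T_F}$, and the strong Markov property gives $w=P_Fw$.

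*Step 3: the linear system.* Note that $P_Bh_c=h_c$ whenever $c\in B$. For $a\in F$, the functional

$$\lambda_a(u)=u(a)-P_{F\setminus\{a\}}u(a)$$

depends only on $u|_F$. It satisfies $\lambda_a(h_a)>0$, and $\lambda_a(h_c)=0$ for $c\in F\setminus\{a\}$. Hence the restrictions $h_c|_F$ form a basis of $\mathbb R^F$, and (3) has a unique solution.

The functions $w$ and $\sum_c\kappa_ch_c$ agree on $F$, and both are fixed by $P_F$. They are therefore equal, which is (4).

We record a consequence of (2) and (4). If $a\in F$ and $B$ is closed, with $a\notin B$ and $F\setminus\{a\}\subset B$, then

$$v(a)-P_Bv(a)=\ell_B\big(\kappa_a+n_B(1_{S^\circ}\sigma)\big). \tag{7}$$

Take $B_k=\{y:|y-a|\ge1/k\}$. By Lemma 7,

$$\kappa_a=\lim_{k\to\infty}\frac{v(a)-P_{B_k}v(a)}{\ell_{B_k}}. \tag{8}$$

### Part (ii)

*Sufficiency.* For every stopping time $\tau$ we have $P_\tau h_a\le h_a$. By (2) and (B), also $P_\tau W\le W$. So (4) and (A) give $P_\tau v\le v$. By (C), $P_\tau g\le P_\tau v\le v=P_Sg$.

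*Necessity.* Suppose $v=V$. Then (C) is clear. For any stopping time $\tau$, the function $P_\tau v$ is the expected reward of the rule $\tau+T_S\circ\theta_\tau$. Hence $P_\tau v\le v$, and (8) gives (A).

To prove (B), put

$$Y_t=e^{-\alpha(t\wedge T_F)}v(X_{t\wedge T_F}),\qquad A_t=\int_0^{t\wedge T_F}1_{S^\circ}\sigma\,d\mu.$$

Under each $\mathbf P_x$, the process $Y$ is a supermartingale, because $P_\tau v\le v$ for all $\tau$. By (4), $Y+A$ is a martingale. So $A$ is a continuous submartingale of finite variation. By uniqueness in the Doob–Meyer decomposition, $A$ is nondecreasing. Thus

$$\int_0^{T_F}1_{S^\circ}\sigma^-\,d\mu=0\qquad\mathbf P_x\text{-a.s., for every }x.$$

Apply this after each rational time $r$. The intervals $[r,r+T_F\circ\theta_r)$ cover every $t>0$ with $X_{t-}=X_t\in S^\circ$. The measure $d\mu$ does not charge the countably many jump times. Hence $U(1_{S^\circ}\sigma^-)\equiv0$, which is (B).

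### Part (iii)

Here $D(a)=0$, and $D=V-G\ge0$ near $a$. Put $D_\varepsilon(y)=D(y)1_{\{|y-a|\ge\varepsilon\}}$. For small $\varepsilon$ we have $D\ge D_\varepsilon$.

Let $1/k<\varepsilon$. Starting from $a$, the process can be in $\{|y-a|\ge\varepsilon\}$ at time $T_{B_k}$ only by jumping there. So (1) gives

$$\ell_{B_k}n_{B_k}(N|D_\varepsilon|)=P_{B_k}|D_\varepsilon|(a)\le U|f|(a)<\infty,$$

and the same equality holds without absolute values. Since $v=G+D$,

$$v(a)-P_{B_k}v(a)=\ell_{B_k}n_{B_k}(f)-P_{B_k}D(a)\le\ell_{B_k}\,n_{B_k}(f-ND_\varepsilon).$$

By (8) and Lemma 7, $\kappa_a\le m_a\big(f(a)-ND_\varepsilon(a)\big)$. Let $\varepsilon\downarrow0$ and use monotone convergence.

### Part (iv)

Let $v'=P_{\tau_{a'}}g$. Since $v'=g$ on $[a,\infty)$, we have $P_{\tau_a}v'=V\ge v'$. If $a'$ satisfied (B) and strict (A), then (7) at $a'$ with $B=[a,\infty)$ would give $v'(a')>P_{\tau_a}v'(a')$. This is a contradiction. ∎

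### Proof of Proposition 2

We use two classical results.

- A finite $\alpha$-excessive function $u$ is the $\alpha$-potential of a continuous additive functional if $P_{R_k}u\to P_Ru$ for all stopping times $R_k\uparrow R\le\infty$ [4, Ch. IV, §3].
- If $A$ and $A'$ are continuous additive functionals with $dA\ll dA'$, then $dA_t=\varphi(X_t)\,dA'_t$ for a measurable $\varphi$ (Motoo's theorem [22, §66]).

The function $V=P_Sg$ is finite and satisfies $P_tV\le V$. Its excessive regularization $\hat V=\lim_{t\downarrow0}P_tV$ dominates $g$, by Fatou's lemma. So $V\ge\hat V\ge P_S\hat V\ge V$, and $V$ is $\alpha$-excessive.

Let $R_k\uparrow R$. Since $S$ is closed and $X$ is quasi-left-continuous, $R_k+T_S\circ\theta_{R_k}$ increases to $R+T_S\circ\theta_R$. Dominated convergence gives $P_{R_k}V\to P_RV$. Hence $V$ is the $\alpha$-potential of a continuous additive functional $A$.

Put $H'=H+A$, and write $dA=f(X)\,dH'$ and $dH=\gamma(X)\,dH'$. Then $(\gamma N,H')$ is a Lévy system of the required kind, and for this system $V=Uf$. Finally, $g=V$ on $S$. ∎

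## 5. Proof of Theorem 3

**(i)** Let $B=[b,\infty)$ with $b>a$. Since $v=G$ on $S$, identity (7) gives

$$\frac{\rho_f(a,b)}{\rho_1(a,b)}=\frac{\kappa_a+n_B(1_{S^\circ}\sigma)}{n_B(1)}. \tag{9}$$

By Lemma 7, $0<n_B(1)\le U1(a)$, and $n_B(1_{S^\circ}\sigma)\to0$ as $b\downarrow a$. If $\kappa_a\ge0$, the ratio is nonnegative by (B). If $\kappa_a<0$, then $Q(a)\le\kappa_a/U1(a)<0$.

**(ii)** Fix $x$. For integrable $\varphi$, define the finite signed measure

$$\nu_\varphi(B)=\mathbf E_x\int_0^\infty1_B(M_t)\varphi(X_t)\,d\mu_t.$$

*Claim.* Let $K\subset I$ be compact. Suppose that for each $a\in K$ there are rationals $b>a$, arbitrarily close to $a$, with $\rho_\varphi(a,b)\ge0$. Then $\nu_\varphi(K)\ge0$.

Let $O\supset K$ be open in $\mathbb R$. For $a\in K$, let $b(a)$ be the first rational $b>a$, in a fixed enumeration, with $[a,b]\subset O$ and $\rho_\varphi(a,b)\ge0$. This choice is measurable. Define stopping times indexed by the countable ordinals by $R_0=0$,

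$$R'_\xi=\inf\{t\ge R_\xi:X_t=M_t\in K\},\qquad R_{\xi+1}=\inf\{t\ge R'_\xi:X_t\ge b(X_{R'_\xi})\},$$

and by taking suprema at limit ordinals.

We have $R_{\xi+1}>R_\xi$ on $\{R_\xi<\infty\}$. So $\mathbf E_xe^{-R_\xi}$ decreases strictly as long as it is positive. It follows that $R_\xi=\infty$ a.s. for some countable $\xi$. Thus countably many intervals $[R_\xi,R_{\xi+1})$ cover $[0,\infty)$.

At each finite $R_\xi$ we have $X=M$. This holds by construction at successor ordinals, and by quasi-left-continuity at limit ordinals.

For $t\in[R'_\xi,R_{\xi+1})$ we have $M_t\in O$. For $t\in[R_\xi,R'_\xi)$ we have $M_t\notin K$. To see this, note that $M_t$ equals $X_s$ for some $s\in[R_\xi,t]$, or $X_{s-}$ for some $s\in(R_\xi,t]$. If $M_t$ were in $K$, then $(X_s,M_s)$ or $(X_{s-},M_{s-})$ would lie in $\{(z,z):z\in K\}$. The definition of $R'_\xi$ excludes the first case, and Lemma 6 excludes the second.

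So the set $\Theta=\bigcup_\xi[R'_\xi,R_{\xi+1})$ satisfies $\{t:M_t\in K\}\subset\Theta\subset\{t:M_t\in O\}$. By the strong Markov property,

$$\mathbf E_x\int_\Theta\varphi\,d\mu=\sum_\xi\mathbf E_x\Big[e^{-\alpha R'_\xi}\rho_\varphi\big(X_{R'_\xi},b(X_{R'_\xi})\big);R'_\xi<\infty\Big]\ge0.$$

Hence $\nu_\varphi(K)\ge-\nu_{|\varphi|}(O\setminus K)$. Letting $O\downarrow K$ proves the claim.

Clearly $\nu_f\ll\nu_1$; let $p$ be the density. For rational $\lambda$, apply the claim to $\varphi=f-\lambda$ and compact $K\subset\{Q>\lambda\}$. By inner regularity, $p\ge\lambda$ $\nu_1$-a.e. on $\{Q>\lambda\}$. Applying it to $\lambda-f$ shows that $p\le\lambda$ $\nu_1$-a.e. on $\{Q<\lambda\}$. So $p=Q$ $\nu_1$-a.e., which is (6).

If $B$ is an upper set, then $\{t:M_t\in B\}$ and $[T_B,\infty)$ a.s. differ by at most one point. For a closed half-line this uses Lemma 6. By (2), the left side of (6) is then $P_BG(x)$. ∎

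## 6. Proof of Theorem 4

For $b\le\infty$, with $\tau_\infty=\infty$, put

$$u_b(x)=\sup_{\tau\le\tau_b}\mathbf E_x\Big[-\int_0^\tau f\,d\mu\Big],\qquad S_b=\{u_b=0\}\supset[b,\infty).$$

Then $0\le u_b\le u_\infty\le U|f|$. By (2), $u_\infty=V-G$, so $S_\infty=S^*$.

The gain process is continuous and dominated by an integrable variable. The general theory of Markovian optimal stopping ([14, Ch. II], [15]) therefore applies to $X$ stopped at $\tau_b$. It shows that $u_b$ is nearly Borel and that $X_{T_{S_b}}\in S_b$ on $\{T_{S_b}<\infty\}$. It also gives, for stopping times $R\le\tau_b$,

$$u_b(x)\ge P_Ru_b(x)-\mathbf E_x\int_0^Rf\,d\mu,\qquad\text{with equality if }R\le T_{S_b}. \tag{10}$$

In particular $T_{S^*}$ is optimal.

In Steps 1–3, fix $a\in S_b$ with $a<b$, and put $\varphi=u_b1_{(-\infty,a)}$ and $\eta=T_{(-\infty,a]}$.

**Step 1: $f\ge N\varphi$ on $(a,\infty)$.** Let $0<\delta<b-a$. Let $R$ be the exit time from $(a-\delta,a+\delta)$, and let $\varphi_\delta=u_b1_{(-\infty,a-\delta]}$. By (10) and (1),

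$$0=u_b(a)\ge\mathbf E_a\int_0^R(N\varphi_\delta-f)\,d\mu.$$

Since $R>0$ and $H$ is strictly increasing, some $x\in(a-\delta,a+\delta)$ satisfies $f(x)\ge N\varphi_\delta(x)\ge0$. The function $\varphi_\delta$ vanishes on $[x,\infty)$. So for $y\ge a+\delta$, condition (R) gives

$$f(y)\ge\lambda f(x)\ge\lambda N\varphi_\delta(x)\ge N\varphi_\delta(y).$$

Now let $\delta\downarrow0$.

**Step 2: $u_b=0$ on $[a,\infty)$.** Start from $y>a$. Up to time $\eta$, the process can enter $(-\infty,a)$ only by a jump at $\eta$. So (1) and Step 1 give, for every stopping time $R\le\eta$,

$$P_R\varphi(y)=\mathbf E_y\int_0^RN\varphi\,d\mu\le\mathbf E_y\int_0^Rf\,d\mu. \tag{11}$$

Take $R=\eta\wedge T_{S_b}$. Then $u_b(X_R)=\varphi(X_R)$ on $\{R<\infty\}$, because $u_b(a)=0$. The equality case of (10), together with (11), gives $u_b(y)\le0$. Thus $u_b=\varphi$.

The case $b=\infty$ shows that $S^*$ is an upper set.

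**Step 3: if $b<\infty$, then $u_b=u_\infty$, and so $a\in S^*$.** Put $\Delta=u_\infty-u_b$. Then $0\le\Delta\le U|f|$, and $\Delta=0$ on $S^*$.

Apply (10) to both functions with $R=T_{S^*}\wedge\tau_b$. This gives $\Delta\le P_R\Delta\le P_{\tau_b}\Delta$.

Next take $R=T_{S^*}\wedge\eta$ and $y>a$. By (10) and (11),

$$\Delta(y)=u_\infty(y)=P_R\Delta(y)+P_R\varphi(y)-\mathbf E_y\int_0^Rf\,d\mu\le P_R\Delta(y)\le P_\eta\Delta(y).$$

For $y\le a$ the inequality $\Delta(y)\le P_\eta\Delta(y)$ is trivial. Iterating,

$$\Delta(x)\le(P_{\tau_b}P_\eta)^kU|f|(x)=\mathbf E_x\int_{R_k}^\infty|f|\,d\mu,$$

where $R_k$ is the end of the $k$-th downcrossing of $[a,b]$. The paths are càdlàg, so $R_k\to\infty$. Hence $\Delta=0$.

**Step 4: if $\rho_f(x,b)\ge0$ for some $x<b<\infty$, then $S^*\supset[b,\infty)$.** The set $S_b$ contains a point below $b$. Otherwise $T_{S_b}=\tau_b$, so $u_b(x)=-\rho_f(x,b)\le0$, and $x$ would be such a point. By Step 3 this point lies in the upper set $S^*$.

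**Step 5: $S^*=\{q\ge0\}$.** If $a\in S^*$, then $\rho_f(a,b)\ge0$ for all $b$. So $q(a)\ge0$ and $Q(a)\ge0$.

Conversely, suppose $q(a)\ge0$. For $0<\varepsilon<1$, the function $f_\varepsilon=f+\varepsilon|f|$ satisfies (R) with the same $\lambda$. Also $\rho_{f_\varepsilon}(a,b)\ge0$ along a sequence $b\downarrow a$. By Step 4, the function $u_\infty$ associated with $f_\varepsilon$ vanishes on $(a,\infty)$. It differs from the one associated with $f$ by at most $\varepsilon U|f|$. Letting $\varepsilon\downarrow0$ gives $(a,\infty)\subset S^*$.

Suppose that $a\notin S^*$. Then $S^*=(a,\infty)$, and $\tau_b\downarrow T_{S^*}$ as $b\downarrow a$. Hence $\rho_f(a,b)\to-u_\infty(a)<0$, while $\rho_{|f|}(a,b)\le U|f|(a)$. This gives $q(a)<0$, a contradiction.

**Step 6: the value.** We have $Q\ge0$ on $S^*$. Off $S^*$ we have $q<0$, and hence $Q\le0$. The formula for $V$ is now (6) with $B=S^*$. ∎

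**Remark (two-sided solutions).** Steps 1 and 2 use (R) only for $x>a-\delta$. Suppose that $f<0$ near a point $c$, that (R) holds for pairs in $(c,\infty)$, and that its mirror image holds for pairs in $(-\infty,c)$. Then $c\notin S^*$, and these two steps show that the continuation region $\{V>G\}$ is an interval.

## 7. Proof of Theorem 5

**(i)** If there are no downward jumps, we may take $N(x,(-\infty,x))=0$ for all $x$. Then (R) holds with $\lambda=0$, and Theorem 4 applies.

Now suppose that a downward jump has positive probability from some starting point. By the Markov property at a rational time, there are $c<d<y$ in $I$ such that, with positive $\mathbf P_y$-probability, $X$ first leaves $(d,\infty)$ by jumping into $(-\infty,c)$. Let

$$f=-1_{(-\infty,c)}+K1_{[c,d]}+\varepsilon1_{(d,\infty)}.$$

Stopping at $T_{[c,d]}$ shows that

$$u_\infty(y)\ge\mathbf E_y\int_0^{T_{[c,d]}}1_{(-\infty,c)}\,d\mu-\varepsilon U1(y).$$

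The right side does not depend on $K$ and is positive for small $\varepsilon$. Fix such an $\varepsilon$.

An upper set $S$ with $T_S$ optimal must then omit $y$, and hence must be disjoint from $[c,d]$. Let $z=(c+d)/2$ and let $R$ be the exit time from $(c,d)$. Then

$$0\le u_\infty(z)=-\mathbf E_z\int_0^{T_S}f\,d\mu\le U1(z)-K\,\mathbf E_z\int_0^Rd\mu.$$

This is impossible for large $K$.

**(ii)** There is a bounded $\varphi\ge0$, vanishing on $[x,\infty)$, with

$$N\varphi(x)<f(x),\qquad N\varphi(y)>f(y).$$

If $f(y)<0$, take $\varphi=0$. Otherwise, the failure of (R) for $\lambda=f(y)/f(x)$ gives a set $B\subset(-\infty,x)$ with $f(y)/N(y,B)<f(x)/N(x,B)\le\infty$. Take $\varphi=t1_B$ with $t$ strictly between these two ratios. After adding a small multiple of $1_{(-\infty,x)}$, we may assume that $\varphi$ is bounded away from $0$ on $(-\infty,x)$.

Let $X$ jump according to $N$, and in addition from each $z<x$ to $x$ at rate $K$. Let $L$ be its bounded generator. Put $\tilde f=(L-\alpha)\varphi$ on $(-\infty,x)$ and $\tilde f=f$ elsewhere. For large $K$, $\tilde f<0$ on $(-\infty,x)$.

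The set $(-\infty,x]$ is invariant for $X$. On it $(L-\alpha)\varphi\le\tilde f$, with equality below $x$. Dynkin's formula gives $u_\infty\le\varphi$ there, and stopping at $T_{\{x\}}$ gives equality. So $x\in S^*$.

Finally, apply (10) at the first jump time from $y$:

$$u_\infty(y)\ge\frac{N\varphi(y)-f(y)}{\alpha+N(y,I)}>0.\qquad∎$$

## 8. Special cases and an example

In this section $H_t=t$.

**Diffusions.** Here $N=0$, so $\sigma=f$. Let $m$ be the speed measure and $G_\alpha(x,y)$ the Green function. In the notation of [8],

$$h_a=\frac{G_\alpha(\cdot,a)}{G_\alpha(a,a)},\qquad m_a=G_\alpha(a,a)\,m(\{a\}),$$

and (5) becomes

$$g(a)\ge w_\alpha^{-1}\psi_\alpha(a)\int_{(a,\infty)}\varphi_\alpha f\,dm.$$

Thus Theorem 1 for a half-line gives [8, Theorem 3.1], with the sign condition read $m$-a.e. This includes the atom $k=\kappa_a/G_\alpha(a,a)$, the bound $k\le f(a)m(\{a\})$, and the minimality statement.

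**No downward jumps.** Again $\sigma=f$ on $(a,\infty)$, so $\kappa_a=U(f1_{(-\infty,a]})(a)$. Theorem 1 turns the sufficient conditions of [10] into necessary and sufficient ones, with their threshold equation relaxed to (5).

Applying (9) to both $f$ and $|f|$ gives

$$q(a)=\frac{U(f1_{(-\infty,a]})(a)}{U(|f|1_{(-\infty,a]})(a)}$$

whenever the denominator is positive. So Theorem 4 contains [8, Theorem 3.2]. It also removes the verification step from [10] when $f$ changes sign once.

**Lévy processes.** Let $X$ be any Lévy process, with Lévy measure $\Pi$. Let $\overline X$ and $\underline X$ be its supremum and infimum, started from $0$, up to an independent exponential time $\zeta$ of rate $\alpha$. By the Wiener–Hopf factorization [3, Ch. VI], $X_\zeta-\overline X$ is independent of $\overline X$ and has the law of $\underline X$.

Suppose that $Q_0(z)=\mathbf Ef(z+\underline X)$ converges absolutely for all $z$. Then

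$$\alpha\rho_f(x,b)=\mathbf E[Q_0(x+\overline X);\,x+\overline X<b],\qquad \alpha\rho_1(x,b)=\mathbf P(x+\overline X<b). \tag{12}$$

Hence $Q=Q_0$ at the continuity points of $Q_0$.

**Corollary 8.** *Let $g=G$ on $[a,\infty)$ and $g\ge G$ near $a$, and let $Q_0$ be continuous at $a$. Then $\tau_a$ is optimal if and only if the following three conditions hold:*

- *$Q_0(a)=0$;*
- *$\alpha f(x)+\int\mathbf E[Q_0(x+z+\overline X);\,x+z+\overline X<a]\,\Pi(dz)\ge0$ for a.e. $x>a$;*
- *$\mathbf E[Q_0(x+\overline X);\,x+\overline X\ge a]\ge\alpha g(x)$ for all $x<a$.*

*Proof.* By (12), the last two conditions are (B) and (C). Theorems 1 and 3(i) give the statement with $Q_0(a)\ge0$ in place of equality. If $\tau_a$ is optimal, then $\rho_f(x,a)=-D(x)\le0$ for $x<a$ near $a$. Dividing by $\rho_1(x,a)$ and letting $x\uparrow a$ gives $Q_0(a)\le0$. ∎

**Example.** Let $X$ be a Lévy process with $\Pi(dz)=ce^{\theta z}dz$ on $z<0$, where $c,\theta>0$. The drift, Gaussian part and upward jumps are arbitrary. For $\beta>0$ let $g=Uf$, where

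$$f(x)=\begin{cases}\max(x,-\varepsilon),&x<0,\\ \min(x,e^{-\beta x}),&x\ge0.\end{cases}$$

Then $Q_0$ is continuous, and it is negative on $(-\infty,0)$. Choose $\varepsilon>0$ so small that $Q_0(1)>0$, and let $a\ge0$ be the first zero of $Q_0$.

For every $\beta$, we have $Q(a)=0$ and $f>0$ on $(a,\infty)$, and (C) holds by (12). So the three diffusion conditions, read without the jump term, always hold. The true answer depends on $\beta$.

- **If $\beta\le\theta$, then $\tau_a$ is optimal.** Condition (R) holds with $\lambda=e^{-\theta(y-x)}$. Also $q(z)=Q_0(z)/\mathbf E|f|(z+\underline X)$, so Theorem 4 gives $S^*=[a,\infty)$. Both $g$ and $Q_0$ are positive somewhere and tend to $0$ at $+\infty$. The monotonicity hypotheses of [23, 12, 7, 17] therefore fail.

- **If $\beta>\theta$, no finite threshold is optimal.** For an optimal threshold, $D=V-g$ would be nonnegative, and positive on $(-\infty,0)$. To the right of the threshold we would then have $ND(x)=Ke^{-\theta x}$ with $K>0$. This exceeds $f(x)$ for large $x$, so (B) fails.

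Thus the term $ND$ in Theorem 1 cannot be dropped, and (R) finds the exact critical decay rate for each of these processes.
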